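\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\title[The lifetime of the Nahm flow]
{Hitchin's vanishing constraint and the lifetime of the Nahm flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ercolani--Sinha construction of $SU(2)$ monopoles ends with a search
for zeros of a theta function along a real segment. We replace this step,
for every charge and every real curve. The position of the first zero is
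shown to equal the greatest length of an interval on which Nahm's
equations have a regular solution with the given spectral curve, no
boundary conditions being imposed. Hence a curve satisfying the
Ercolani--Sinha constraints is that of a monopole exactly when it carries
some solution on a closed interval of length one. This is half the length
required of Nahm data, and it cannot be reduced. Two explicit inequalities
are given, either of which makes the vanishing constraint automatic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $SU(2)$ BPS monopole of charge $n$ is determined by an algebraic curve
$\cC\subset T\PP^1$, and Hitchin \cite{hitchin82,hitchin83} identified the
curves that occur. Besides being real, they obey two transcendental
conditions. A certain line bundle $L^2$ must be trivial on $\cC$, and
\begin{equation}\label{vanish}
H^0(\cC,L^t(n-2))=0\qquad\text{for }0<t<2 .
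\end{equation}
Ercolani and Sinha \cite{es89} turned the first condition into equations
on periods (see also \cite{hmr99}). The second says, for a smooth curve,
that a real segment in the Jacobian misses the theta divisor.

Braden and Enolski \cite{be06} made this construction effective for the
curves $\eta^3+a_3(\zeta)=0$. For the subfamily
\begin{equation}\label{symcurve}
\eta^3+\chi(\zeta^6+b\zeta^3-1)=0
\end{equation}
they found infinitely many solutions of the period equations, and they
examined (\ref{vanish}) for a few of these by plotting the theta function.
They later proved that only the tetrahedral curves of (\ref{symcurve})
survive \cite{be10}, remarking that they knew of no general technique for
such real intersections with the theta divisor. Further families have been
treated in \cite{hmm95,bde11,bdh23}. In these works symmetry is used either
to reduce the theta function or to integrate Nahm's equations up to their
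poles.

Here we treat (\ref{vanish}) for arbitrary charge, with no symmetry, and
allow the curve to be singular, reducible or non-reduced. By a \emph{Nahm
flow over $\cC$} we mean any smooth solution of Nahm's equations by
anti-Hermitian $n\times n$ matrices whose spectral curve is $\cC$. Nothing
is required of it at the ends of its interval.

\begin{theorem}\label{main}
Let $\cC\subset T\PP^1$ be a real curve of degree $n\ge2$ over $\PP^1$ and
let $0<\lambda\le\infty$. The following are equivalent:
\begin{enumerate}
\item $H^0(\cC,L^t(n-2))=0$ for $0<t<\lambda$;
\item there is a Nahm flow over $\cC$ on an open interval of length
$\lambda$.
\end{enumerate}
\end{theorem}

Nahm flows over a smooth curve run along parallel lines in its Jacobian.
Condition (1) concerns one of these lines, and the theorem says that no
flow on any of them outlives the flow on that one. Adding the period
equations gives the following.

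\begin{theorem}\label{criterion}
Let $\cC$ be a real curve of degree $n\ge2$ on which $L^2$ is trivial. Then
$\cC$ is the spectral curve of a monopole if and only if there is a Nahm
flow over $\cC$ on the closed interval $[0,1]$. For every $n$ this becomes
false if $[0,1]$ is replaced by $(0,1)$.
\end{theorem}

Thus, once the period equations are solved, (\ref{vanish}) is certified by
any one regular initial value problem that survives for unit time. One
needs neither a theta function nor an analysis of poles.

The implication (1)$\Rightarrow$(2) in Theorem \ref{main} is essentially
Hitchin's construction \cite{hitchin83}; see also \cite{biel07}. The new
part is the converse. Hitchin obtained it for solutions with irreducible
poles at both ends, by turning a section of $L^t(n-2)$ into a decaying
solution of a covariant Laplace equation on the rank two monopole bundle.
We borrow this idea. An arbitrary flow has a Nahm transform \cite{nahm82}
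of rank $2n$, and we carry out the argument on its $n$-th exterior power.
Such representations were used by Murray \cite{murray84} to define spectral
curves for higher rank groups. The vanishing theorem of Hurtubise and
Murray \cite{hm89} concerns the sheaves that carry the given Nahm data,
whereas ours concerns $L^t(n-2)$, whatever those sheaves may be.

The paper is arranged as follows. Section 2 fixes conventions and section 3
proves the vanishing theorem. In section 4 we complete the proofs of the
two theorems and record some consequences. Section 5 gives two explicit
tests, which section 6 applies in charge three. Section 7 says what remains
open.

\part{General Considerations}

\section{Monopoles}

We use the conventions of \cite{be06}.

\subsection{Hitchin Data}
With coordinates $(\zeta,\eta)$ on $T\PP^1$, a curve $\cC$ of degree $n$ is
the zero scheme of
\[
P(\eta,\zeta)=\eta^n+a_1(\zeta)\eta^{n-1}+\dots+a_n(\zeta),\qquad
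\deg a_r\le2r .
\]
A section of $L^t(m)$ on $\cC$ is a pair of holomorphic functions, $u_0$
over $\zeta\ne\infty$ and $u_1$ over $\zeta\ne0$, with
\begin{equation}\label{patch}
u_0\equiv\zeta^me^{-t\eta/\zeta}u_1\pmod P .
\end{equation}
We may take $u_0$ to be a polynomial of degree less than $n$ in $\eta$
with coefficients entire in $\zeta$, and $u_1$ to be of the same form in
$\eta/\zeta^2$ and $1/\zeta$. Hitchin's theorem \cite{hitchin83} states
that the spectral curves of charge $n$ monopoles are exactly the curves
without multiple components that satisfy:
\begin{itemize}
\item[A1.] $\cC$ is real, that is, invariant under
$\tau:(\zeta,\eta)\mapsto(-1/\bar\zeta,-\bar\eta/\bar\zeta^2)$.
\item[A2.] $L^2$ is trivial on $\cC$ and $L(n-1)$ is real.
\item[A3.] $H^0(\cC,L^t(n-2))=0$ for $0<t<2$.
\end{itemize}
We write $\ell(\cC)$ for the infimum of the $t>0$ with
$H^0(\cC,L^t(n-2))\ne0$, and put $\ell(\cC)=\infty$ if there are none.

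On a real curve the formulae $u_0^*=\overline{u_1\circ\tau}$ and
$u_1^*=(-1)^m\,\overline{u_0\circ\tau}$ take sections of $L^t(m)$ to
sections of $L^{-t}(m)$. This operation is antilinear and multiplicative,
with $u^{**}=(-1)^mu$ and $\eta^*=-\eta$. If $f$ trivialises $L^2$, the
reality in A2 means that $u\mapsto fu^*$ has positive square on $L(n-1)$.

We denote by $[u]$ the coefficient of $\eta^{n-1}$ in $u$ modulo $P$. The
pairing $[uv]$ is nondegenerate on each fibre $\CC[\eta]/(P(\eta,\zeta))$.

\subsection{Nahm Data}
Nahm's equations are $\dot T_1=[T_2,T_3]$ and its cyclic permutations, with
$T_i^\dagger=-T_i$. In terms of $\alpha=-iT_3$ and $\beta=-(T_1+iT_2)$ they
read
\begin{equation}\label{nahm}
\dot\beta=[\beta,\alpha],\qquad 2\dot\alpha=[\beta^\dagger,\beta].
\end{equation}
Equivalently $[\partial_s+M,A]=0$, where
\[
A(s,\zeta)=\beta-2\alpha\zeta-\beta^\dagger\zeta^2,\qquad
M=\alpha+\beta^\dagger\zeta .
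\]
The spectral curve is given by $P=\det(\eta-A(s,\zeta))$. It is real and
does not depend on $s$.

\subsection{Points and lines}
For $x\in\RR^3$ put $w=x_1+ix_2$ and
\[
\eta_x=w-2x_3\zeta-\bar w\zeta^2,\qquad
\mu_0=-x_3-\bar w\zeta,\qquad
\mu_1=x_3-\frac w\zeta=\mu_0-\frac{\eta_x}\zeta .
\]
Let $\nu(\zeta)$ be the unit vector with
$\nu_1+i\nu_2=2\zeta/(1+|\zeta|^2)$ and
$\nu_3=(1-|\zeta|^2)/(1+|\zeta|^2)$. Direct calculation gives
$|\eta_x|=(1+|\zeta|^2)\,|x\times\nu|$ and
\begin{equation}\label{mu}
\mu_0=-x\cdot\nu+\frac{\bar\zeta\,\eta_x}{1+|\zeta|^2},\qquad
\mu_1=-x\cdot\nu-\frac{\eta_x}{\zeta(1+|\zeta|^2)} .
\end{equation}

\section{The vanishing theorem}

\begin{proposition}\label{vanishing}
If there is a Nahm flow over $\cC$ on $[0,\lambda]$, then
$H^0(\cC,L^t(n-2))=0$ for $0<t<\lambda$.
\end{proposition}

The proof occupies this section. From a section $\sigma$ we build a field
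$\phi$ on $\RR^3$ with $|\phi|^2$ subharmonic. We show that $\phi$ decays,
so that it vanishes, and then recover $\sigma$ from $\phi$.

\subsection{The transform of the flow}
For $x\in\RR^3$ consider the following operators on $\CC^n$-valued
functions of $s\in[0,\lambda]$, together with their formal adjoints:
\[
X=\partial_s+\alpha-x_3,\qquad Y=\beta-w .
\]
Equations (\ref{nahm}) say that $[X,Y]=0$ and
$[X,X^\dagger]+[Y,Y^\dagger]=0$. Put
\[
D_1=X+\zeta Y^\dagger,\qquad D_2=Y-\zeta X^\dagger,\qquad
d_\zeta h=(D_1h,D_2h).
\]
Then $[D_1,D_2]=0$ and
\begin{equation}\label{D2D1}
D_2-\zeta D_1=A-\eta_x .
\end{equation}
Let $K_x\subset L^2([0,\lambda],\CC^{2n})$ be the $2n$-dimensional space of
solutions $\psi=(\psi_1,\psi_2)$ of
\[
X^\dagger\psi_1+Y^\dagger\psi_2=0,\qquad Y\psi_1-X\psi_2=0,
\]
and let $\Pi$ be the orthogonal projection onto $K_x$. The $K_x$ form a
smooth Hermitian bundle $K$ over $\RR^3$. It has a unitary connection
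$\nabla_j=\Pi\,\partial/\partial x_j$ and a Hermitian endomorphism
$\Phi=\Pi s$.

For $\psi\in K_x$, integration by parts gives
\begin{equation}\label{parts}
\langle d_\zeta h,\psi\rangle_{L^2}
=\Bigl(\langle h,\psi_1\rangle+\zeta\langle h,\psi_2\rangle\Bigr)
\Big|_{s=0}^{s=\lambda}.
\end{equation}
Hence $\Pi d_\zeta h$ depends only on the end values of $h$. We may
therefore define $e^\pm_v(x,\zeta)\in K_x$, linear in $v\in\CC^n$, by
\begin{equation}\label{epm}
\Pi d_\zeta h=e^+_{h(0)}+e^-_{h(\lambda)} .
\end{equation}
Taking $h$ affine in $s$ shows that
\begin{equation}\label{ebound}
|e^\pm_v|\le C(1+|x|)(1+|\zeta|)\,|v| .
\end{equation}

Fix a basis $v_1,\dots,v_n$ of $\CC^n$. By (\ref{parts}) we have
$e^+_{v_j}=p_j+\zeta q_j$, where $-p_j$ and $-q_j$ represent the pairings
of $v_j$ with $\psi_1(0)$ and $\psi_2(0)$. As $\psi$ is determined by
$\psi(0)$, the $p_j$ and $q_j$ form a basis of $K_x$. Consequently the
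coefficients $\omega_0,\dots,\omega_n$ in
\begin{equation}\label{omega}
\omega(x,\zeta)=e^+_{v_1}\wedge\dots\wedge e^+_{v_n}
=\sum_{k=0}^n\omega_k(x)\,\zeta^k\in\Lambda^nK_x
\end{equation}
are linearly independent at every $x$.

Let $\partial_w=\frac12(\partial_1-i\partial_2)$, and define
$\partial_{\bar w}$, $\nabla_w$, $\nabla_{\bar w}$ correspondingly. Set
\[
Z_1=\nabla_3-\Phi+2\zeta\nabla_w,\qquad
Z_2=2\nabla_{\bar w}-\zeta(\nabla_3+\Phi).
\]
The next lemma is the standard Nahm transform in the form we need.

\begin{lemma}\label{twistor}
For every $\zeta$ we have $Z_1e_v^+=Z_2e^+_v=0$ and $[Z_1,Z_2]=0$.
\end{lemma}

\begin{proof}
Let $\Box=X^\dagger X+Y^\dagger Y=XX^\dagger+YY^\dagger$. If $h$ vanishes
at both ends then $\langle\Box h,h\rangle=\|Xh\|^2+\|Yh\|^2$, which is
positive unless $h=0$. So $\Box h=0$ has a unique solution with given end
values, and it is smooth in $x$. The two equations defining $K_x$, applied
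to $d_\zeta h$, give $\Box h$ and $\zeta\Box h$. Thus for such solutions
$d_\zeta h\in K_x$, and $d_\zeta h=e^+_{h(0)}+e^-_{h(\lambda)}$.

The operators
\[
z_1=\partial_3-s+2\zeta\partial_w,\qquad
z_2=2\partial_{\bar w}-\zeta(\partial_3+s)
\]
commute with $D_1$ and $D_2$, and $Z_j=\Pi z_j$. Therefore
$Z_jd_\zeta h=\Pi d_\zeta(z_jh)$. Take end values independent of $x$ and
apply (\ref{epm}) to $z_jh$. We find
\[
Z_1e^+_v=Z_2e_v^+=0,\qquad Z_1e^-_v=-\lambda e^-_v,\qquad
Z_2e^-_v=-\lambda\zeta e^-_v .
\]
So the bundle endomorphism $[Z_1,Z_2]$ annihilates all the $e^\pm_v$. When
$P(\eta_x,\zeta)\ne0$, (\ref{D2D1}) shows that $d_\zeta$ is injective, and
these vectors then span $K_x$. Such pairs $(x,\zeta)$ are dense.
\end{proof}

\subsection{A solution of the Laplace equation}
Extend $\nabla$ and $\Phi$ to $\Lambda^nK$ as derivations. On this bundle
put $\Phi_t=\Phi-t$ and $N_\pm=\nabla_3\pm\Phi_t$, and let
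\[
Z_1^t=Z_1+t=N_-+2\zeta\nabla_w,\qquad
Z_2^t=Z_2+\zeta t=2\nabla_{\bar w}-\zeta N_+ .
\]
These commute for all $\zeta$. The coefficients of $\zeta^2$ and $\zeta$ in
their commutator give $[N_+,\nabla_w]=0$ and
$[N_-,N_+]=4[\nabla_w,\nabla_{\bar w}]$. It follows that
\begin{equation}\label{laplace}
N_+Z_1^t+2\nabla_wZ_2^t=N_+N_-+4\nabla_w\nabla_{\bar w}
=\sum_{j=1}^3\nabla_j^2-\Phi_t^2 ,
\end{equation}
an operator independent of $\zeta$.

Now let $\sigma\in H^0(\cC,L^t(n-2))$. By (\ref{patch}),
\[
\sigma_0-\zeta^{n-2}e^{-t\eta/\zeta}\sigma_1=P\,g(\eta,\zeta)
\]
with $g$ holomorphic for $\zeta\ne0,\infty$. Define a smooth section of
$\Lambda^nK$ over all of $\RR^3$ by
\begin{equation}\label{phi}
\phi(x)=\frac1{2\pi i}\oint_{|\zeta|=1}
e^{t\mu_0}\,g(\eta_x,\zeta)\,\omega(x,\zeta)\,d\zeta .
\end{equation}
The vector fields $\partial_3+2\zeta\partial_w$ and
$2\partial_{\bar w}-\zeta\partial_3$ annihilate $\eta_x$, and they send
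$\mu_0$ to $-1$ and $-\zeta$ respectively. By Lemma \ref{twistor}, both
$Z_j^t$ therefore annihilate the integrand. Equation (\ref{laplace}) gives
$\sum_j\nabla_j^2\phi=\Phi_t^2\phi$. Since $t$ is real,
\begin{equation}\label{subharmonic}
\tfrac12\Delta|\phi|^2=|\nabla\phi|^2+|\Phi_t\phi|^2\ge0 .
\end{equation}

\subsection{Behaviour at infinity}
Choose $R>0$ with $|\eta|\le R(1+|\zeta|^2)$ on $\cC$. Let $r=|x|$ be
large, and put $F(\zeta)=P(\eta_x,\zeta)$. The set where
$|x\times\nu(\zeta)|\le2R$ consists of two small discs $B_+$ and $B_-$ in
$\PP^1$, on which $x\cdot\nu=r+O(1)$ and $x\cdot\nu=-r+O(1)$ respectively.
They contain all zeros of $F$, and on their boundaries
\begin{equation}\label{Fbound}
|F|\ge R^n(1+|\zeta|^2)^n .
\end{equation}
Here and below, constants are independent of $x$.

The integrand of (\ref{phi}) is $\Omega_0-\Omega_1$, where, with
$\sigma_j$ evaluated at $\eta=\eta_x$,
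\[
\Omega_0=e^{t\mu_0}\sigma_0\,\frac{\omega}{F}\,d\zeta,\qquad
\Omega_1=-e^{t\mu_1}\sigma_1\,\frac{\zeta^{-n}\omega}{\zeta^{-2n}F}\,
d(1/\zeta).
\]
The form $\Omega_0$ is meromorphic for $\zeta\ne\infty$ and $\Omega_1$ is
meromorphic for $\zeta\neq0$. Their poles lie at zeros of $F$, and their
difference is holomorphic on the overlap. Move the contour slightly, if
necessary, to avoid these zeros. The residue theorem then gives
\begin{equation}\label{twoparts}
\phi=\phi_++\phi_-,\qquad
\phi_\pm=\frac1{2\pi i}\oint_{\partial B_\pm}\Omega .
\end{equation}
For a disc lying in $|\zeta|\le2$ we take $\Omega=\Omega_0$. Any other disc
lies in $|\zeta|\ge\frac12$, and there we take $\Omega=\Omega_1$. In either
case the relevant $\sigma_j$ is bounded on the disc, and (\ref{mu}) gives
\begin{equation}\label{mubound}
\Re\mu_j=\mp r+O(1)\quad\text{on }B_\pm .
\end{equation}

\begin{lemma}\label{decay}
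We have $|\phi(x)|\le Cr^n\bigl(e^{-tr}+e^{-(\lambda-t)r}\bigr)$ for large
$r$.
\end{lemma}

\begin{proof}
The bound $|\phi_+|\le Cr^ne^{-tr}$ follows from (\ref{ebound}),
(\ref{Fbound}) and (\ref{mubound}). On $B_-$ the exponential is large, and
we must show that $\omega$ is small modulo $F$.

Suppose first that $B_-$ lies in $|\zeta|\le2$. We have
$D_1=\partial_s+\mu_0+M$. Let $\Psi(s)$ be the matrix solution of
$D_1\Psi=0$ with $\Psi(0)=1$. It is holomorphic in $\zeta$, and
$e^{\mu_0s}\Psi$ does not depend on $x$. Thus $|\Psi(s)|\le Ce^{-rs}$ on
$B_-$.

Put $N=A(0,\zeta)-\eta_x$. This is bounded on $B_-$ and has determinant
$(-1)^nF$. Since $A-\eta_x$ commutes with $D_1$, (\ref{D2D1}) gives
\[
d_\zeta(\Psi v)=(0,\Psi Nv).
\]
Let $\gamma(v)=\Pi(0,\Psi v)$, which is bounded and holomorphic on $B_-$.
Projecting and using (\ref{epm}), we obtain
\[
e^+_v=\gamma(Nv)-e^-_{\Psi(\lambda)v}.
\]
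The last term is $O(re^{-\lambda r})$ by (\ref{ebound}). Taking the wedge
product over the basis yields
\[
\omega=(-1)^nF\,\gamma(v_1)\wedge\dots\wedge\gamma(v_n)
+O(r^ne^{-\lambda r})\quad\text{on }B_- .
\]
The first term makes a holomorphic contribution to $\Omega_0$, which
integrates to zero. By (\ref{Fbound}) and (\ref{mubound}) the second
contributes $O(r^ne^{(t-\lambda)r})$.

If instead $B_-$ lies in $|\zeta|\ge\frac12$, use
$\zeta^{-1}D_2=\partial_s+\mu_1-\alpha+\beta/\zeta$ in place of $D_1$. Its
fundamental solution $\Psi$ is holomorphic in $1/\zeta$ and obeys the same
bound. Now
\[
\zeta^{-1}d_\zeta(\Psi v)=(-\Psi\,\zeta^{-2}Nv,\,0),
\]
and the same argument applies to $\zeta^{-n}\omega$, $\zeta^{-2n}F$ and
$\Omega_1$.
\end{proof}

\subsection{Recovering the section}
Let $0<t<\lambda$. By (\ref{subharmonic}), Lemma \ref{decay} and the
maximum principle, $\phi$ vanishes identically. The $\omega_k$ in
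(\ref{omega}) are independent, so each scalar coefficient in (\ref{phi})
vanishes. Hence the sum of the two integrals in (\ref{twoparts}) is zero
when $\omega$ is replaced by any polynomial in $\zeta$ of degree at most
$n$.

Fix $\zeta_0$ with $|\zeta_0|\le1$, and take $x=-r\nu(\zeta_0)$, so that
$\zeta_0\in B_-$. In terms of $y=2r(\zeta-\zeta_0)$ we have
\[
\eta_x=y\,\frac{1+\bar\zeta_0\zeta}{1+|\zeta_0|^2},\qquad
\mu_0=r+cy,\qquad c=\frac{\bar\zeta_0}{1+|\zeta_0|^2}.
\]
Replace $\omega$ by $y^k$ with $0\le k<n$. The integral over $\partial B_+$
is $O(r^ke^{-tr})$. Multiply the relation by $2re^{-tr}$ and let
$r\to\infty$. We obtain
\[
\oint\frac{y^k\,e^{tcy}\,\sigma_0(y,\zeta_0)}{P(y,\zeta_0)}\,dy=0,
\qquad 0\le k<n,
\]
the contour enclosing all roots of $P(\cdot,\zeta_0)$. So
$P(\cdot,\zeta_0)$ divides $e^{tcy}\sigma_0(\cdot,\zeta_0)$, and hence
divides $\sigma_0(\cdot,\zeta_0)$. The latter has degree less than $n$ and
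therefore vanishes. As $\zeta_0$ was arbitrary in the unit disc,
$\sigma=0$. This proves Proposition \ref{vanishing}. \qed

\section{Hitchin's constraints}

\subsection{The longest flow}
The following is Hitchin's construction \cite{hitchin83}. We give the
argument because we assume neither A2 nor that $\cC$ is reduced.

\begin{proposition}\label{exist}
Let $\cC$ be real. For $0<s<\ell(\cC)$ the form
$\langle u,v\rangle=[uv^*]$ on $V_s=H^0(\cC,L^s(n-1))$ is Hermitian and
definite, and there is a Nahm flow over $\cC$ on $(0,\ell(\cC))$.
\end{proposition}

\begin{proof}
The direct image of $L^s(n-1)$ on $\PP^1$ has rank $n$ and degree zero, and
its twist by $\cO(-1)$ has no sections. It is therefore trivial, and $V_s$
restricts isomorphically to each fibre of $\cC\to\PP^1$. By $*$ the same
holds for $L^{-s}(n-1)$. The product $uv^*$ is a section of $\cO(2n-2)$, so
$[uv^*]$ is a constant and may be computed on any fibre. Thus the form is
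nondegenerate. The rules for $*$ show that it is Hermitian.

The map $\eta\mapsto s\eta$ identifies $(\cC,L^s)$ with $(\cC_s,L)$, where
$\cC_s$ is the curve
\[
\eta^n+sa_1\eta^{n-1}+\dots+s^na_n=0 .
\]
It multiplies the form by a positive constant. The curve $\cC_0$ is
$\eta^n=0$ and carries the zero flow, so $H^0(\cC_0,L(n-2))=0$ by
Proposition \ref{vanishing}. Hence the form on $H^0(\cC_s,L(n-1))$ has
constant signature for $0\le s<\ell(\cC)$. At $s=0$ it is $SU(2)$-invariant.
Restriction to $\eta=0$ is a nonzero equivariant map from the
$n$-dimensional space $H^0(\cC_0,L(n-1))$ to the irreducible representation
$H^0(\PP^1,\cO(n-1))$, and so is an isomorphism. The form is therefore
definite.

Multiplication by $\eta$ acts on $V_s$ as a matrix polynomial
$A=\beta-2\alpha\zeta-\beta'\zeta^2$ with characteristic polynomial $P$.
From $\eta^*=-\eta$ we get $\alpha^\dagger=\alpha$ and
$\beta'=\beta^\dagger$. Differentiating (\ref{patch}) in $s$ shows that
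\[
(\nabla_su)_0=\partial_su_0-\bigl((\alpha+\beta^\dagger\zeta)u\bigr)_0,
\qquad
(\nabla_su)_1=\partial_su_1-\bigl((\beta/\zeta-\alpha)u\bigr)_1
\]
defines a connection on the bundle of spaces $V_s$. It is unitary, since
\[
\partial_s\langle u,v\rangle-\langle\nabla_su,v\rangle
-\langle u,\nabla_sv\rangle
=\langle(\alpha+\beta^\dagger\zeta)u,v\rangle-\langle u,\alpha v\rangle
-\zeta\langle u,\beta v\rangle=0 .
\]
Finally, $\partial_s$ commutes with $\eta$, so $[\nabla_s+M,A]=0$. In a
parallel orthonormal frame this is (\ref{nahm}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist} gives (1)$\Rightarrow$(2). For the converse, apply
Proposition \ref{vanishing} to closed subintervals, translated so as to
begin at $s=0$.
\end{proof}

\subsection{Curves satisfying the Ercolani--Sinha constraints}

\begin{proof}[Proof of Theorem \ref{criterion}]
A monopole curve carries a flow on $(0,2)$, and hence one on $[0,1]$ after
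translation.

Conversely, a flow on $[0,1]$ extends to a slightly longer interval. So
$H^0(\cC,L^t(n-2))=0$ for $0<t\le1$. If $f$ trivialises $L^2$, then
$\sigma\mapsto f\sigma^*$ is a bijection from $H^0(\cC,L^t(n-2))$ to
$H^0(\cC,L^{2-t}(n-2))$. This gives A3.

The two remaining hypotheses of Hitchin's theorem now follow. The map
$u\mapsto fu^*$ on $L(n-1)$ has square $\varepsilon=(-1)^{n-1}ff^*$, a
nonzero real constant. For $u\in V_1$ we have
$\langle fu^*,fu^*\rangle=\varepsilon\langle u,u\rangle$. The form is
definite by Proposition \ref{exist}, so $\varepsilon>0$ and A2 holds.

Suppose next that $Q^2$ divides $P$, with $Q$ monic of degree $d\ge1$ in
$\eta$. Differentiating $f_0\equiv e^{-2\eta/\zeta}f_1$ in $\eta$ gives
\[
\frac{\partial_\eta f_0}{f_0}\equiv-\frac2\zeta
+\frac{\partial_\eta f_1}{f_1}\pmod Q .
\]
Take the trace over the fibres of $Q=0$. The left side becomes an entire
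function of $\zeta$. The last term becomes holomorphic for $\zeta\ne0$ and
$O(\zeta^{-2})$ at infinity. Comparing coefficients of $1/\zeta$ gives
$d=0$, a contradiction. So $\cC$ has no multiple components, and it is a
monopole curve.

For the last assertion, take any monopole curve of charge $n$ and apply
$\eta\mapsto2\eta$. On the new curve $L$ is trivial, and hence so is $L^2$.
The rescaled Nahm data $2T_i(2s)$ form a flow over it on $(0,1)$. But
$L(n-2)\cong\cO(n-2)$ has sections, so A3 fails.
\end{proof}

\subsection{Further consequences}
Operations on flows now give statements about line bundles.

\begin{corollary}
Let $\cC$ and $\cC'$ be real curves, with sheets $\eta_i(\zeta)$ and
$\eta'_j(\zeta)$. Let $\cC''$ be either their union, counted with
multiplicity, or the curve with sheets $\eta_i+\eta'_j$. Then
$\ell(\cC'')\ge\min(\ell(\cC),\ell(\cC'))$.
\end{corollary}

\begin{proof}
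Apply Theorem \ref{main} to $T\oplus T'$ or to $T\otimes1+1\otimes T'$. (A
curve of degree one has $\ell=\infty$ and carries a constant flow.)
\end{proof}

Similarly, the Nahm data of an $SU(N)$ monopole \cite{hm89} contain one
flow for each gap between consecutive asymptotic eigenvalues of the Higgs
field. The spectral curve of each such flow satisfies the untwisted
condition (1) of Theorem \ref{main}, with $\lambda$ the length of the gap.

\part{Effective Criteria}

\section{Two explicit tests}

The first test concerns a single triple of matrices with spectral curve
$\cC$. Write $\|T_i\|^2=-\tr T_i^2$.

\begin{proposition}\label{matrixtest}
Let $T_1,T_2,T_3$ be anti-Hermitian matrices with spectral curve $\cC$, and
put
\[
h^2=\frac23\sum_i\|T_i\|^2,\qquad
k^2=\frac23\sum_{i<j}\|[T_i,T_j]\|^2,\qquad m^2=h^2-k ,
\]
with $h,k\ge0$. Then $m^2\ge0$, and for $m\geq0$ we have
\[
\ell(\cC)\ge\frac2m\,{\rm artanh}\,\frac mh .
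\]
If $L^2$ is trivial on $\cC$ and $h<m\coth(m/2)$, then $\cC$ is a monopole
curve. At $m=0$ these expressions are read as limits.
\end{proposition}

\begin{proof}
Diagonalising one factor shows that
$\|[S,S']\|\le\sqrt2\,\|S\|\,\|S'\|$ for anti-Hermitian matrices. Write
Nahm's equations as $\dot T=Q(T,T)$, where
\[
Q(T,S)_1=\tfrac12([T_2,S_3]+[S_2,T_3])
\]
and cyclically. Let $|T|^2=\sum\|T_i\|^2$. The symmetric $3\times3$ matrix
with zero diagonal and off-diagonal entries $\|T_i\|$ is traceless, so its
operator norm is at most $2|T|/\sqrt3$. It follows that
$|Q(T,S)|\le\sqrt{2/3}\,|T|\,|S|$. In particular $k\le h^2$.

Along the flow with initial value $T$ we have $\ddot T=2Q(T,\dot T)$. Hence
$|\dot h|\le k$ and $|\dot k|\le2hk$. In either time direction $(h,k)$ is
therefore dominated by the solution of $\dot y=z$, $\dot z=2yz$ with the
same initial values. That solution satisfies $\dot y=y^2-m^2$, and it
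exists up to time $m^{-1}{\rm artanh}(m/h)$. Now apply Theorems \ref{main}
and \ref{criterion}.
\end{proof}

The second test is independent of section 3 and uses only the coefficients
of $P$. Let $\|a_r\|_\infty=\sup_\zeta|a_r(\zeta)|/(1+|\zeta|^2)^r$.

\begin{proposition}\label{coefftest}
If $\cC$ is real, $L^2$ is trivial on $\cC$, and
\begin{equation}\label{coeff}
\sum_{r=1}^n\sqrt{\frac{(n-r)!}{r!\,n!}}\;\|a_r\|_\infty<1,
\end{equation}
then $\cC$ is a monopole curve.
\end{proposition}

\begin{proof}
The operator $\eth=(1+|\zeta|^2)^2\partial_{\bar\zeta}$ maps smooth
sections of $\cO(p)$ on $\PP^1$ to smooth sections of $\cO(p+2)$. It is
$SU(2)$-equivariant, and on the spin $l$ component it multiplies the
squared $L^2$ norm by $(l-\frac p2)(l+\frac p2+1)$ \cite{gold67}. Only
spins $l\ge n/2$ occur in $\cO(-n)$. For these spins and $p=n-2j$ the
factor is at least $j(n+1-j)$. Thus every smooth section $\varphi$ of
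$\cO(-n)$ satisfies
\begin{equation}\label{eth}
\|\eth^{n-r}\varphi\|\le\sqrt{\frac{(n-r)!}{r!\,n!}}\;\|\eth^n\varphi\|,
\qquad 1\le r\le n .
\end{equation}

Let $\sigma\in H^0(\cC,L^t(n-2))$ with $0<t\le1$. By (\ref{patch}),
\[
\hat\sigma=e^{t\eta\bar\zeta/(1+|\zeta|^2)}\sigma_0\bmod P
\]
extends to a smooth section of the direct image of $\cO_\cC(n-2)$. It obeys
$\eth\hat\sigma=t\eta\hat\sigma$. So $\varphi=[\hat\sigma]$ is a section of
$\cO(-n)$ with $\eth^j\varphi=t^j[\eta^j\hat\sigma]$, and $P=0$ gives
\[
\eth^n\varphi=-\sum_{r=1}^nt^ra_r\,\eth^{n-r}\varphi .
\]
By (\ref{coeff}) and (\ref{eth}), $\eth^n\varphi=0$, and then $\varphi=0$.
All the $[\eta^j\hat\sigma]$ therefore vanish, so $\sigma=0$. The proof of
Theorem \ref{criterion} completes the argument.
\end{proof}

\section{The charge 3 monopole}

For centred curves of charge three, (\ref{coeff}) reads
\begin{equation}\label{three}
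\frac{\|a_2\|_\infty}{\sqrt{12}}+\frac{\|a_3\|_\infty}6<1 .
\end{equation}
In this region every solution of the Ercolani--Sinha constraints is a
monopole, whether or not it has symmetry. The region is open and contains
the axially symmetric curve $\eta(\eta^2+\pi^2\zeta^2)=0$, for which
$\|a_2\|_\infty=\pi^2/4$.

For the curves (\ref{symcurve}), the inequality
$(1+|\zeta|^2)^3\ge1+|\zeta|^6+6|\zeta|^3$ gives
$\|a_3\|_\infty\le|\chi|\max(1,|b|/6)$. The tetrahedral solution of the
period equations has \cite{be06,be10}
\[
b=5\sqrt2,\qquad
|\chi|^{1/3}=\frac{\Gamma(\frac16)\Gamma(\frac13)}{6\cdot2^{1/6}\sqrt\pi}
=1.249\ldots
\]
Then $\|a_3\|_\infty<2.3$, and (\ref{three}) holds.

The same curve illustrates Theorem \ref{criterion}. Let $E_{ij}$ be the
matrix units, put $S_1=E_{23}+E_{32}$ and cyclically, and take
$\beta=\kappa(S_1+iS_2)$ and $\alpha=\kappa S_3$. The spectral curve is
\[
\eta^3+4i\kappa^3\zeta(1-\zeta^4)=0 .
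\]
Its branch points are the vertices of an octahedron. A rotation taking a
face centre to $\zeta=0$ brings it to the form (\ref{symcurve}) with
$b=5\sqrt2$ and $|\chi|=2(2/3)^{3/2}|\kappa|^3$. In Proposition
\ref{matrixtest} we have $h^2=4\kappa^2$ and $k=m^2=2\kappa^2$, so the test
is $m<2\log(1+\sqrt2)$. Indeed
\[
m=\sqrt3\;2^{-1/3}|\chi|^{1/3}=1.717\ldots<1.762\ldots=2\log(1+\sqrt2).
\]
This curve has been known to be a monopole curve since \cite{hmm95}. Here
the fact follows from the period equations and one inequality, with no
integration of Nahm's equations.

\part{End Matters}

\section{Conclusions}

Conditions A1 and A3 together characterise the spectral curves of Nahm
flows on $(0,2)$, with no reference to boundary conditions. Once $L^2$ is
trivial, any flow on $[0,1]$ is enough to produce a monopole. Both
statements hold in every charge, and neither can be improved in the length
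of the interval.

We have not found a closed formula for $\ell(\cC)$, and the two tests of
section 5 are sufficient conditions only. Nor have we determined which
flows attain the length $\ell(\cC)$. They need not have an irreducible
pole. For example, let $\cC$ be the union of the line $\eta=0$ with the
curve of a 3-monopole, and let $f$ trivialise $L^2$ on the latter. Then
$\eta f$ is a nonzero section of $L^2(2)$ on $\cC$, so $\ell(\cC)\le2$.
Equality is attained by $T\oplus0$, with $T$ the Nahm data of the
3-monopole, and this flow has reducible residues at both ends. We do not
know whether a monopole curve can carry a flow on $(0,2)$ other than its
own Nahm data.

\end{document}
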